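# Addition-Invariant First-Order Logic Defines Only Regular Languages of Words and Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** An addition-invariant sentence may use the order and the addition induced by a numbering of the universe, provided that its truth does not depend on the numbering. Schweikardt and Segoufin asked in 2010 whether such a first-order sentence can define a non-regular language of words. We prove that it cannot. The result extends to ranked trees and to sentences with modulo counting quantifiers. It follows that, on words and ranked trees, addition-invariant first-order logic is exactly first-order logic with tests on the size modulo constants. The proof cuts trees along interfaces and recognizes the language by a finite module over the resulting category. We also show that the logic is Gaifman-local on ranked trees, but not on arbitrary finite structures.

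## 1. Introduction

Regard a word as a structure with a successor relation and one unary predicate for each letter. Three conditions on a language $L$ are then known to coincide:

1. $L$ is locally threshold testable,
2. $L$ is defined by a sentence of first-order logic (FO),
3. $L$ is defined by an FO sentence that uses an auxiliary linear order, and whose truth does not depend on the order chosen.

Thomas [21] proved $(1)\Leftrightarrow(2)$. Benedikt and Segoufin [2] proved $(2)\Leftrightarrow(3)$, for trees as well as words. On arbitrary finite structures an invariant order does add power, by an example of Gurevich (see [15]). More recent collapse results concern weaker invariant logics [11, 12].

We study a stronger logic, in which the auxiliary order comes with its addition. It can say that a word has even length, which FO cannot. Schweikardt and Segoufin [19] proved that, *among regular languages*, such tests on the length are all that is gained. Harwath and Schweikardt [14] extended this to regular languages of ranked trees. The question left open in [19] is whether addition-invariant FO defines any non-regular language (see also [18]). It is shown there that it defines none that is bounded, commutative or deterministic context-free. To our knowledge, the general case has remained open.

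For an invariant order, regularity is immediate: choose the natural order of the word. With addition, the same choice gives a logic that defines $\{a^nb^n\}$. Circuit lower bounds yield locality with a polylogarithmic radius [1]. They allow us to rearrange a word at places that have the same neighborhood of that radius, but a typical word has no two such places.

**Interfaces and concurrent strands.** Our method resembles the one that Erlich, Ledent and Ziemiański [9] use for higher-dimensional automata. They view concurrent behaviors as morphisms between interfaces, recognize languages by finite modules over this category, and express logical definability by a condition on endomorphisms. They pass to words by decomposing a behavior into elementary steps that start or terminate events.

Words have neither interfaces nor concurrency, but we introduce both. Cut a long word into blocks of a fixed large length, which serve as interfaces. Most blocks occur many times. We place $K$ equal blocks side by side and let them run as concurrent strands, one in each column of a grid. When the grid is numbered column after column, addition can be computed separately on rows and columns.

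Strands that enter a block together need not leave it together. We regroup them by elementary steps, in which each group terminates and starts at most one strand. All the irregularity of the word is then confined to the rows, and a sentence learns only a bounded number of bits about the columns. For large $K$ it must confuse two transpositions of columns. These differ by a 3-cycle of strands, which is what it takes to cut an endomorphism out of the word and paste it elsewhere.

We use no theorem of [9], and several ingredients are classical. Categories as recognizers go back to Tilson [22], and commutation of loops to the theory of graph congruences [20]. Grohe and Schwentick [13] hide a permutation between isomorphic neighborhoods in their proof of locality for invariant orders. Lemma 7 is a Feferman–Vaught argument [10], Lemma 10 is in the spirit of routing networks [3], and Lemma 16 follows the proof of Parikh's theorem [16].

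**Contributions.** Section 3 develops grids and elementary steps. In Section 4 we prove that every language of words or ranked trees defined by an addition-invariant sentence is regular (Theorem 11). The proof needs no circuit lower bound, and it allows counting quantifiers for arbitrary moduli.

In Section 5 we deduce the exact expressive power of addition-invariant FO on words and ranked trees (Theorem 20), and its locality there with a constant radius. We then obtain an upper bound on graphs of bounded degree and treewidth. Finally, we show that constant-radius locality fails on arbitrary structures.

## 2. Preliminaries

We assume familiarity with finite model theory [15] and tree automata [5].

**Notations.** We write $[n]=\{0,\dots,n-1\}$, and $\mathbf e_j$ for the $j$-th unit vector. Maps are composed from right to left.

### 2.1. Trees and contexts

Fix a finite alphabet $\Sigma$ and a rank $r\ge1$.

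**Definition 1 (Tree).** A *tree* is a map $t:\operatorname{dom}t\to\Sigma$, where $\operatorname{dom}t\subseteq\{1,\dots,r\}^*$ is finite, nonempty, and closed under prefixes and left siblings. We view $t$ as a structure with a unary predicate for each letter and the successor relations $S_j=\{(v,vj)\mid vj\in\operatorname{dom}t\}$.

Nonempty words are the trees of rank $1$, so every statement about trees covers words. The depth of a node $v$ is $|v|$, and $t|_v$ is the subtree at $v$.

A *context* $X$ is a tree with one unlabeled leaf, its *hole*. We write $X\cdot t$ for the result of plugging $t$ into the hole, and $|X|$ for the number of labeled nodes. Call $t,t'$ equivalent for $L$ if $X\cdot t\in L\Leftrightarrow X\cdot t'\in L$ for every context $X$. By the Myhill–Nerode theorem [5], $L$ is regular if and only if this equivalence has finite index.

### 2.2. Addition-invariant formulas

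The logic FO+MOD extends FO with the quantifiers $\exists^{\,j\bmod m}$, which count witnesses modulo $m$. The logic $\mathrm{FO}_{\rm card}$ extends FO with atomic sentences stating that the universe has size $j$ modulo $m$.

**Definition 2 (Addition-invariance).** A *numbering* of a structure with $n$ elements is a bijection from its universe to $[n]$. It induces an order $<$ and a ternary relation $+$. A formula that may use $<$ and $+$ is *addition-invariant on* a class of structures if, in each structure of the class, the tuples satisfying it do not depend on the numbering. When no class is named, we mean all finite structures.

If a sentence $\varphi$ is addition-invariant on trees, $L(\varphi)$ is the set of trees that satisfy it.

We rely on two known results. The first holds because Presburger arithmetic is closed under counting quantifiers.

**Fact 3** ([17])**.** *For every FO+MOD sentence $\psi$ over $\{<,+\}$, the set of all $n$ with $([n],<,+)\models\psi$ is ultimately periodic.*

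**Fact 4** ([19] for words, [14] for trees)**.** *A regular language defined by an addition-invariant FO sentence is definable in $\mathrm{FO}_{\rm card}$.*

Fact 4 is needed only in Section 5.

## 3. Grids and elementary steps

### 3.1. Grids and patterns

**Definition 5 (Column structure).** For $0<\mu<K$, the structure $\mathrm{Col}(K,\mu)$ has universe $\{0,\dots,K\}$ and the following relations:

- the order, and the ternary relations $i+j=l$ and $i+j+1=l$;
- the sets $[K]$, $\{K\}$, $[\mu]$ and $[K]\setminus[\mu]$;
- the graphs of four permutations of $[K]$: the identity, the shift $i\mapsto i+1\bmod K$, and the transpositions $(0\;1)$ and $(0\;\mu)$;
- the identity relation on $[K]\setminus\{0\}$, and the four singletons $\{(i,j)\}$ with $i,j\in\{0,K\}$.

The signature depends on neither $K$ nor $\mu$.

**Definition 6 (Grid, pattern).** A *grid* of width $K$ is a set
$$([M]\times[K])\cup([M']\times\{K\}),\qquad M'\le M.$$
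The element $(q,i)$ has *row* $q$ and *column* $i$, and is numbered $iM+q$. Elements of column $K$ are *spare*.

A *pattern* $\Pi$ on a grid, for a signature of unary and binary symbols, assigns to each symbol $R$ a set of pairs $(\bar q,\gamma)$. Here $\bar q$ is a tuple of rows and $\gamma$ is a column symbol, both of the same arity as $R$. The structure $\Pi(\mu)$ has the numbered grid as its universe. In it, $R$ holds of a tuple with rows $\bar q$ and columns $\bar\imath$ if $\mathrm{Col}(K,\mu)\models\gamma(\bar\imath)$ for some pair $(\bar q,\gamma)$ assigned to $R$.

For example, one pair $((q,q'),\text{identity})$ describes $K$ parallel edges from row $q$ to row $q'$. The singleton relations describe individual edges between elements of columns $0$ and $K$.

We will use the following observation twice.

> $(\ast)$ Suppose that a set of size at least $(K+1)E$ is partitioned into $K$-tuples and at most $E$ further elements. Then there are at least $E$ tuples. So the set can be identified with a grid in which the tuples are rows and the further elements are spare.

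**Lemma 7.** *For every FO+MOD sentence $\psi$ over $<$, $+$ and unary and binary symbols, there are $K$ and $0<\mu<\nu<K$ such that, for every pattern $\Pi$ of width $K$,*
$$\Pi(\mu)\models\psi\iff\Pi(\nu)\models\psi.$$

*Proof.* To each subformula $\chi(\bar x)$ we assign a finite set $\Theta_\chi$ of FO+MOD column formulas in the variables $\bar x$. It does not depend on $K$, and it has the following property for all $K,\mu,\nu,\Pi$, including when $\mu=\nu$. Take a tuple of $\Pi(\mu)$ and a tuple of $\Pi(\nu)$ with the same rows. If their columns satisfy the same formulas of $\Theta_\chi$, in $\mathrm{Col}(K,\mu)$ and $\mathrm{Col}(K,\nu)$ respectively, then the tuples agree on $\chi$.

For an atom, take all atomic column formulas in its variables. This clearly works for equality, order and the relations given by $\Pi$. It works for addition because $(q,i)+(q',j)=(q'',l)$ holds exactly when
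$$(q+q'=q''\ \text{and}\ i+j=l)\quad\text{or}\quad(q+q'=q''+M\ \text{and}\ i+j+1=l).$$
For Boolean connectives, take unions.

Now consider $\exists^{\,j\bmod m}x\,\chi$, or $\exists x\,\chi$ with $m=1$. Let $\theta$ range over the conjunctions that fix the truth value of every formula of $\Theta_\chi$ and of $x\in\{K\}$. Take all the formulas $\exists x\,\theta$ and $\exists^{\,j'\bmod m}x\,\theta$, for $j'\in[m]$.

Fix two tuples with the same rows whose columns agree on these formulas, and fix a row $q$. By induction, whether $(q,i)$ belongs to the grid and is a witness for $\chi$ depends only on the conjunction $\theta$ satisfied by $i$. In particular, it does not depend on which of the two sides we are on. The numbers of witnesses in row $q$ on the two sides are therefore congruent modulo $m$, and one is zero only if the other is. Summing over the rows completes the induction.

Finally, $\Theta_\psi$ is a finite set of sentences. If $K-1>2^{|\Theta_\psi|}$, two of the structures $\mathrm{Col}(K,\mu)$ agree on all of them. ∎

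### 3.2. Colored sets

Call $W\subseteq\mathbb N^d$ *$p$-periodic*, for $p\ge1$, if $\bar n\in W\Leftrightarrow\bar n+p\mathbf e_j\in W$ whenever $n_j\ge p$. A $p$-periodic set is also periodic for every positive multiple of $p$.

For FO, the next lemma follows from [19]. We give a proof that covers FO+MOD.

**Lemma 8.** *Let $\psi$ be an FO+MOD sentence that is addition-invariant on finite sets partitioned into $d$ colors. The set $W\subseteq\mathbb N^d$ of color counts of its models is $p$-periodic for some $p$.*

*Proof.* Take $K,\mu,\nu$ from Lemma 7, and let $T_0=(K+1)dK$. Suppose that $i\ne j$ and $n_i,n_j\ge T_0$. Form one row with color $j$ in the columns $[\mu]$ and color $i$ in the columns $[K]\setminus[\mu]$. Group the other elements into monochromatic rows, leaving fewer than $dK$ spare. By $(\ast)$, this gives a pattern $\Pi$ such that $\Pi(\mu)$ has counts $\bar n$. Comparing with $\Pi(\nu)$ yields
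$$\bar n\in W\iff\bar n+(\nu-\mu)(\mathbf e_j-\mathbf e_i)\in W.\tag{1}$$

Next, fix $j$ and fix values below $T_0$ for all the other coordinates. If the elements of the other colors are numbered first, all colors are definable from $<$. By Fact 3, membership in $W$ is then ultimately periodic in $n_j$. There are finitely many such choices, so they have a common threshold and period $p\ge T_0$.

Now let $\bar n$ be any vector with $n_j\ge p$. Apply (1) until every other coordinate is below $T_0$, and apply the same steps to $\bar n+p\mathbf e_j$. By the choice of $p$, the two results are both in $W$ or both outside it. ∎

### 3.3. Elementary steps

Let $\Omega=(B\times[K])\sqcup S$, where $B$ and $S$ are finite sets. The sets $\{b\}\times[K]$ are called *bundles*.

**Definition 9 (Elementary permutation).** A permutation of $\Omega$ is *elementary* if it is of one of two kinds.

- A *shuffle* fixes $S$ pointwise, and acts on each bundle as the identity, the shift or $(0\;1)$. The choice may depend on the bundle.
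- An *exchange* fixes every point outside $(B\times\{0\})\cup S$.

An exchange terminates at most one strand of each bundle and starts another in its place. What matters in the next lemma is that the bound is independent of $B$ and $S$.

**Lemma 10.** *There is a number $\ell$, depending only on $K$, such that every permutation of $\Omega$ is a product of $\ell$ elementary permutations.*

*Proof.* The identity is elementary, so an upper bound suffices. Every permutation of $[K]$ is a product of at most $K!$ factors equal to the shift or to $(0\;1)$. Call a permutation of $\Omega$ *internal* if it fixes $S$ pointwise and preserves each bundle. It is then a product of $K!$ shuffles.

Call a permutation *thin* if it moves at most one point of each bundle. Conjugation by a suitable internal permutation turns it into an exchange. So it is a product of $2\cdot K!+1$ elementary permutations.

An involution is a product of disjoint transpositions. Those lying inside a bundle form an internal permutation. Each remaining transposition shares a bundle with at most $2K-2$ others. They can therefore be split greedily into $2K-1$ groups, each with a thin product.

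Every permutation is a product of two involutions, so $\ell=4K(2\cdot K!+1)$ works. ∎

## 4. Recognizability for addition-invariant languages

This section proves our main result.

**Theorem 11.** *If an FO+MOD sentence $\varphi$ is addition-invariant on trees, then $L(\varphi)$ is regular.*

We first make trees into a module over a category. We then show that endomorphisms can be moved (Lemma 15), use this to put trees in normal form (Lemma 17), and conclude that a finite quotient of the module recognizes the language (Proposition 19).

**Standing notation.** Let $L=L(\varphi)$. Take $K,\mu,\nu$ from Lemma 7 applied to $\varphi$, take $\ell$ from Lemma 10, and put $h=2\ell+2$.

### 4.1. The category of contexts

**Definition 12 (Interface, rule).** A *cut node* is a labeled node whose depth is a multiple of $h$. The *interface* of a cut node $v$ of $t$ is the restriction of $t|_v$ to depths below $h$. Its *rule* is the restriction of $t|_v$ to depths below $2h$.

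There are finitely many rules, and the set $\mathcal I$ of interfaces is finite. The rule at $v$ determines the interface of $v$, which we call its *head*. It also determines which nodes $vw$ with $|w|=h$ exist, and their interfaces, which we call its *children*.

**Definition 13 (Category of contexts).** The category $\mathbf{Ctx}$ has the interfaces as objects. A morphism $I\to J$ is either an identity, represented by the bare hole, or a context whose root has interface $I$ and whose hole is at a depth that is a positive multiple of $h$. Composition is plugging. A *loop at $I$* is a non-identity endomorphism of $I$.

A morphism $I\to J$ sends trees with root interface $J$ to trees with root interface $I$. Trees thus form a module over $\mathbf{Ctx}$, as in [9] but with the action on the left.

If $u$ is a cut node of $s$ with interface $I$, and $C$ is a loop at $I$, we write $s[u\leftarrow C]$ for the tree obtained by replacing $s|_u$ with $C\cdot s|_u$. The nodes of $s$ are identified with nodes of this tree, with $u$ placed in the hole of $C$. Cut nodes keep their interfaces.

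For a vector $x$ of natural numbers indexed by rules, define $\partial x\in\mathbb Z^{\mathcal I}$ by
$$\partial x(I)=\sum_{R\text{ with head }I}x(R)\;-\;\sum_R x(R)\cdot(\text{number of children of }R\text{ equal to }I).$$
Let $x_t$ count the cut nodes of $t$ with each rule. Every cut node except the root is counted once as a child, so $\partial x_t$ is the unit vector of the root interface.

**Lemma 14.** *There is a constant $D\ge1$ such that every tree $t$ admits vectors $y,z\ge0$ with $x_t=Ky+z$, $\partial y=0$ and $\sum_R z(R)\le D$.*

*Proof.* Choose $y$ maximal subject to $\partial y=0$ and $Ky\le x_t$, and let $z=x_t-Ky$. Suppose that infinitely many vectors $z$ arise in this way. Then infinitely many have the same value of $\partial z$ and the same residues modulo $K$. By Dickson's lemma, two distinct ones satisfy $z\le z'$. The nonzero vector $y'=(z'-z)/K$ has $\partial y'=0$ and $Ky'\le z'$. This contradicts the maximality in the choice that produced $z'$. ∎

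### 4.2. From invariance to moving loops

Let $N$ be the largest size of an interface, and put $T=(K+1)DN$. An interface is *frequent* in a tree if at least $T$ cut nodes have it.

**Lemma 15.** *Let $I_0$ be frequent in $s$, let $u,u'$ be cut nodes of $s$ with interface $I_0$, and let $C$ be a loop at $I_0$. Then*
$$s[u\leftarrow C]\in L\iff s[u'\leftarrow C]\in L.$$

*Proof.* Assume $u\ne u'$ and let $t=s[u\leftarrow C]$. Write $O_I$ for the set of cut nodes of $t$ with interface $I$. We build a pattern $\Pi$ with $\Pi(\mu)\cong t$ and $\Pi(\nu)\cong s[u'\leftarrow C]$. Lemma 7 and the invariance of $\varphi$ then give the result.

*Step 1: moving the loop is a 3-cycle.* Let $\pi$ be a permutation of the cut nodes that preserves each $O_I$. Define the structure $t^\pi$ by redirecting, for every cut node $v$ other than the root, the edge that enters $v$ so that it enters $\pi(v)$.

Let $v_C$ be the root of the inserted copy of $C$. Let $\pi_0$ be the 3-cycle $v_C\mapsto u\mapsto u'\mapsto v_C$ of $O_{I_0}$. In $t^{\pi_0}$, the node $u$ takes the place of $C$, the loop $C$ takes the place of $u'$, and $u'$ fills the hole of $C$. Hence $t^{\pi_0}\cong s[u'\leftarrow C]$, whatever the relative position of $u$ and $u'$.

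*Step 2: forming bundles.* Take $y$ from Lemma 14. For each rule $R$, choose $y(R)$ disjoint $K$-tuples of distinct cut nodes with rule $R$. Call them *exit tuples*. If $(v_0,\dots,v_{K-1})$ is an exit tuple, $|w|=h$ and $v_0w\in\operatorname{dom}t$, call $(v_0w,\dots,v_{K-1}w)$ an *entry tuple*. Its members exist and have the same interface, because the $v_i$ have the same rule. Entry tuples are pairwise disjoint.

Since $\partial y=0$, each $O_I$ contains equally many entry and exit tuples. So there are a set $\Omega_I=(B_I\times[K])\sqcup S_I$ and two bijections
$$\mathrm{in}_I,\ \mathrm{out}_I:O_I\to\Omega_I$$
that match the entry tuples, respectively the exit tuples, with the bundles, sending the $i$-th member of a tuple to the $i$-th point of its bundle. We have $\sum_I|S_I|\le D$. As $|O_{I_0}|\ge T>D$, there is some $b_0\in B_{I_0}$.

*Step 3: spreading a permutation over the levels.* Suppose that permutations $e_{I,1},\dots,e_{I,h-1}$ of $\Omega_I$ are given for each $I$. Define a structure $A(e)$ on the triples $(I,w,x)$ with $w\in\operatorname{dom}I$ and $x\in\Omega_I$. Such a triple has label $I(w)$. The $S_j$-edges are:

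- (a) from $(I,w,x)$ to $(I,wj,e_{I,|w|+1}(x))$, whenever $wj\in\operatorname{dom}I$;
- (b) from $(I,w,\mathrm{out}_I(v))$ to $(J,\varepsilon,\mathrm{in}_J(vwj))$, whenever $v\in O_I$, $|wj|=h$ and $vwj\in O_J$.

We claim that $A(e)\cong t^\pi$ provided that
$$e_{I,h-1}\cdots e_{I,1}=\mathrm{out}_I\,\pi\,\mathrm{in}_I^{-1}\quad\text{for all }I.\tag{2}$$
Every node of $t$ is uniquely of the form $vw$ with $v\in O_I$ and $w\in\operatorname{dom}I$. Send it to
$$\bigl(I,\ w,\ e_{I,|w|}\cdots e_{I,1}\,\mathrm{in}_I\,\pi^{-1}(v)\bigr).$$
This is a bijection that preserves labels. It maps the edges that do not enter a cut node onto the edges (a).

The other edges of $t^\pi$ go from $vw$ to $\pi(vwj)$, with $|wj|=h$. By (2), the third coordinate of the image of $vw$ is $\mathrm{out}_I(v)$. That of $\pi(vwj)$ is $\mathrm{in}_J(vwj)$. So these edges are mapped onto the edges (b), which proves the claim.

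*Step 4: two factorizations that differ in one factor.* For $\lambda\in\{\mu,\nu\}$, let $g_\lambda$ be the transposition of $(b_0,0)$ and $(b_0,\lambda)$ in $\Omega_{I_0}$. Let $\sigma$ and $\sigma'$ be the right-hand sides of (2) for $I=I_0$, with $\pi$ equal to the identity and to $\pi_0$ respectively.

Both $\sigma^{-1}\sigma'$ and $g_\mu^{-1}g_\nu$ are 3-cycles, so they are conjugate in the symmetric group of $\Omega_{I_0}$. Choose $f$ with $\sigma^{-1}\sigma'=f^{-1}g_\mu^{-1}g_\nu f$, and let $f'=\sigma f^{-1}g_\mu^{-1}$. Then
$$\sigma=f'g_\mu f\qquad\text{and}\qquad\sigma'=f'g_\nu f.$$
By Lemma 10, write each of $f$ and $f'$ as a product of $\ell$ elementary permutations. This factors $\sigma$ and $\sigma'$ into $2\ell+1=h-1$ permutations. For $I\ne I_0$, write $\mathrm{out}_I\,\mathrm{in}_I^{-1}$ as a product of $h-1$ elementary permutations.

We obtain two families $e^\mu,e^\nu$ that differ only in the factor $g_\lambda$. By Step 3, $A(e^\mu)\cong t$ and $A(e^\nu)\cong t^{\pi_0}$.

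*Step 5: the pattern.* The two structures have the same universe. Place $(I,w,(b,i))$ in column $i$ of a row indexed by $(I,w,b)$. There are at most $DN$ other elements, and at least $T$ elements in all. By $(\ast)$ we get a grid in which those other elements are spare. We check that one pattern describes both structures.

- Labels are constant on the non-spare part of each row, so the sets $[K]$ and $\{K\}$ describe them.
- The edges (a) of a shuffle join two rows by the identity, the shift or $(0\;1)$, or they join two spare elements.
- The edges (a) of an exchange join two rows by the identity on $[K]\setminus\{0\}$, or they have both ends in the columns $0$ and $K$.
- The edges (a) of $g_\lambda$ join rows of $b_0$ by $(0\;\lambda)$, join other rows by the identity, or join two spare elements.
- The edges (b) from an exit tuple join two rows by the identity. If $v$ is in no exit tuple, then $vwj$ is in no entry tuple, so the edge joins two spare elements.

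Only the relation $(0\;\lambda)$ depends on $\lambda$. Thus there is a pattern $\Pi$ with $\Pi(\lambda)=A(e^\lambda)$ for both values of $\lambda$. ∎

### 4.3. From moving loops to normal forms

Put $H=|\mathcal I|\,(T|\mathcal I|+1)+1$. Let $C_1,\dots,C_d$ be the loops all of whose nodes have depth below $Hh$.

We say that $t$ *reduces* to $s$ by $C_j$ if $t=s[u\leftarrow C_j]$ for some $u$, and the interface of every cut node of $C_j$ is frequent in $s$. A reduction decreases the size. It preserves the root interface and the set of frequent interfaces. It also remains a reduction when a morphism of $\mathbf{Ctx}$ is applied to both trees.

**Lemma 16.** *Only finitely many trees are irreducible.*

*Proof.* Suppose that $t$ has a branch with at least $H$ cut nodes. Take a branch with the most cut nodes, and let $v_1,\dots,v_H$ be its last $H$ cut nodes, from top to bottom. All nodes of $t|_{v_1}$ have depth below $Hh$.

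For each $i$, count the cut nodes of $t|_{v_i}$ with each interface, capping the counts at $T$. These vectors decrease weakly with $i$, so they take at most $T|\mathcal I|+1$ values. Hence there are $i<i'$ such that $v_i$ and $v_{i'}$ have the same interface and the same vector.

The context between these two nodes is one of the loops $C_j$. Any interface occurring in it has more occurrences in $t|_{v_i}$ than in $t|_{v_{i'}}$. As the capped counts agree, that interface is frequent in $t|_{v_{i'}}$. Removing the loop is therefore a reduction. So irreducible trees have bounded height. ∎

For each tree $s$ and each interface $I$ frequent in $s$, fix a cut node of $s$ with interface $I$, its *anchor*. Call $\bar n\in\mathbb N^d$ *suitable* for $s$ if $n_j=0$ unless $C_j$ is a loop at an interface frequent in $s$. The *normal form* $s\langle\bar n\rangle$ is then obtained by inserting, at the anchor of each $I$, the product of the powers $C_j^{n_j}$ of the loops at $I$, in increasing order of $j$.

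**Lemma 17.** *Suppose that a sequence of reductions leads from $t$ to $s$ and uses each $C_j$ exactly $n_j$ times. Then $\bar n$ is suitable for $s$, and $t\in L\Leftrightarrow s\langle\bar n\rangle\in L$.*

*Proof.* Let $t=t_0,\dots,t_m=s$ be the sequence. All these trees have the same frequent interfaces, so $\bar n$ is suitable. The anchors of $s$ are nodes of every $t_i$.

Let $t_i^+$ be $t_i$ with the first $i$ removed loops inserted at the anchors, in sorted order. Then $t_0^+=t$ and $t_m^+=s\langle\bar n\rangle$.

Let $C$, a loop at $I$, be removed in the step from $t_i$ to $t_{i+1}$. Consider $t_{i+1}$ with only the first $i$ removed loops inserted at the anchors. The interface $I$ is frequent in this tree. Both $t_i^+$ and $t_{i+1}^+$ arise from it by inserting $C$ at a cut node with interface $I$. By Lemma 15, $t_i^+\in L\Leftrightarrow t_{i+1}^+\in L$. ∎

**Lemma 18.** *For each tree $s$, the set of suitable $\bar n$ with $s\langle\bar n\rangle\in L$ is $p$-periodic for some $p$, in the coordinates that are allowed to be nonzero.*

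*Proof.* We consider only those coordinates. Let $c$ be a common multiple of the sizes $|C_j|$, and let $m_j=c/|C_j|$. Each loop $E_j=C_j^{m_j}$ has exactly $c$ labeled nodes. Write $n_j=\rho_j+m_jz_j$ with $0\le\rho_j<m_j$, and fix $\bar\rho$. Then $s\langle\bar n\rangle$ consists of the fixed tree $s_0=s\langle\bar\rho\rangle$ and, for each $j$, a chain of $z_j$ copies of $E_j$ inserted at a fixed place.

Let $Z$ be a numbered set with $z_j$ elements of color $j$, and of total size $z\ge|s_0|$. Index the copies of $E_j$, from top to bottom, by the elements of color $j$ in increasing order. Represent the $i$-th node of the copy indexed by $x$ as $(i,x)$, for $i\in[c]$. Represent the nodes of $s_0$ as $(c,0),\dots,(c,|s_0|-1)$. Giving $(i,x)$ the number $iz+x$ is a numbering of $s\langle\bar n\rangle$.

Once the first coordinates are fixed, every relation of this numbered tree is FO-definable in $(Z,<,+)$, by a formula independent of $Z$. For the successors, we only need the first, last and next element of a color, and tests for empty colors. For addition, we use the formula with a carry from the proof of Lemma 7.

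So $\varphi$ translates into an FO+MOD sentence $\psi$ about $Z$. An existential quantifier becomes a disjunction over the first coordinate. A counting quantifier becomes a disjunction over the ways of distributing the residue among the $c+1$ first coordinates. We make $\psi$ false when $z<|s_0|$.

Up to isomorphism, the tree depends only on $\bar z$. Hence $\psi$ is addition-invariant on colored sets, and Lemma 8 gives a period $p_{\bar\rho}\ge|s_0|$ for $\bar z$. Then $p=c\prod_{\bar\rho}p_{\bar\rho}$ is a period for $\bar n$. ∎

### 4.4. From normal forms to regularity

Write $t\sim t'$ if $t$ and $t'$ have the same root interface $J$, and $X\cdot t\in L\Leftrightarrow X\cdot t'\in L$ for every morphism $X$ with target $J$. The quotient by $\sim$ is a module over $\mathbf{Ctx}$ that recognizes $L$. It is the analogue of the canonical suffix presentation of [9].

**Proposition 19.** *The equivalence $\sim$ has finite index.*

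*Proof.* By Lemmas 16 and 18, one period $p$ works for all irreducible trees. Write $\bar n\approx\bar n'$ if, in each coordinate, the two entries are equal, or are both at least $p$ and congruent modulo $p$. This is a congruence of finite index on $\mathbb N^d$.

For each tree $t$, fix a sequence of reductions to an irreducible tree $s$, with counts $\bar n$. There are finitely many possibilities for $s$ and the $\approx$-class of $\bar n$. Suppose that $t'$ yields the same $s$, with counts $\bar n'\approx\bar n$. Then $t$ and $t'$ both have the root interface of $s$.

Let $X$ be a morphism with that target, and reduce $X\cdot s$ to an irreducible tree $s'$, with counts $\bar m$. Then $X\cdot t$ and $X\cdot t'$ reduce to $s'$, with counts $\bar n+\bar m$ and $\bar n'+\bar m$. By Lemmas 17 and 18,
$$X\cdot t\in L\iff s'\langle\bar n+\bar m\rangle\in L\iff s'\langle\bar n'+\bar m\rangle\in L\iff X\cdot t'\in L.$$
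Thus $t\sim t'$. ∎

*Proof of Theorem 11.* It remains to allow holes at arbitrary depths. For each $i\in[h]$, record the restriction of $t$ to depths at most $i$, and the $\sim$-class of each subtree rooted at depth $i$. There are finitely many possible records.

Let $t,t'$ have the same record, and let $X$ be any context. Choose $i\in[h]$ such that the nodes of depth $i$ in $t$ are cut nodes of $X\cdot t$. Replace the subtrees at these nodes, one at a time, by the corresponding subtrees of $t'$. By the definition of $\sim$, each replacement preserves membership in $L$, and the final tree is $X\cdot t'$. So the Myhill–Nerode equivalence of $L$ has finite index. ∎

## 5. First-order definability and locality

### 5.1. A collapse theorem for words and trees

**Theorem 20.** *Let $L$ be any language of words or of ranked trees. Then these conditions are equivalent:*

1. *$L$ is defined by an addition-invariant FO sentence,*
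2. *$L$ is regular and defined by an addition-invariant FO sentence,*
3. *$L$ is definable in $\mathrm{FO}_{\rm card}$.*

*Proof.* The implication $(1)\Rightarrow(2)$ is Theorem 11, and $(2)\Rightarrow(3)$ is Fact 4. For $(3)\Rightarrow(1)$, the residue modulo $m$ of the number of the largest element is definable from $+$, and it does not depend on the numbering. ∎

A formula is *Gaifman-local* on a class if there is a radius $\rho$ such that, in each structure of the class, tuples with isomorphic $\rho$-neighborhoods agree on it. Order-invariant FO is Gaifman-local on all finite structures [13]. For addition-invariant FO, the bound of [1] is polylogarithmic in the size of the structure.

**Corollary 21.** *On words and ranked trees, every addition-invariant FO formula is equivalent to an $\mathrm{FO}_{\rm card}$ formula, and is Gaifman-local.*

*Proof.* Encode the free variables in the labels and apply Theorem 20. On any given tree, the resulting formula agrees with one of finitely many FO formulas, and each of these is Gaifman-local [15]. ∎

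### 5.2. Graphs of bounded degree and treewidth

A *$k$-interface graph* is a graph in which some vertices carry distinct names from $\{1,\dots,k\}$. The gluing $G\oplus G'$ is the disjoint union with equally named vertices identified. A class of graphs is *recognizable* if, for each $k$, only finitely many $k$-interface graphs can be told apart by gluing and testing membership in the class.

We use three published results. Here CMSO is monadic second-order logic with modulo counting and quantification over sets of edges.

- Every CMSO-definable class is recognizable [6].
- Every recognizable class of bounded treewidth is CMSO-definable [4].
- The vertices of a graph of degree at most $\Delta$ and treewidth at most $w$ can be partitioned into bags indexed by a tree, so that every edge lies in a bag or joins adjacent bags. The size of the bags is bounded in terms of $\Delta$ and $w$ [7].

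**Corollary 22.** *Let $\varphi$ be an addition-invariant FO+MOD sentence about graphs. For all $\Delta$ and $w$, its models of degree at most $\Delta$ and treewidth at most $w$ form a CMSO-definable class.*

*Proof.* Let $\mathcal G$ be the class of all graphs with these bounds. It is closed under subgraphs, and it is CMSO-definable, hence recognizable. Fix $k$. It suffices to show that, for $k$-interface graphs $G,G'$ in $\mathcal G$, the truth of $\varphi$ in $G\oplus G'$ depends only on $G'$ and on a bounded amount of information about $G$. We may assume that $G$ is nonempty and has a named vertex, using a fresh name if necessary.

Partition the unnamed vertices of $G$ into bags as above. Delete the links between bags that no edge of $G$ joins. This leaves a forest of bounded degree, whose roots we link in a chain. Replace each bag by a path, with the child bags attached to its last node. We get a tree $t_G$ of bounded rank on the unnamed vertices, in which adjacent vertices of $G$ are at bounded distance. Label each node with the tree paths to its unnamed neighbors and with the names of its named neighbors.

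Encode $G\oplus G'$ by a path of its named vertices, with $t_G$ and $t_{G'}$ attached to the last node when they exist. Labels on this path record the names and the edges between named vertices. This tree has the same universe as $G\oplus G'$, and a fixed FO formula defines the edges in it.

Substituting that formula into $\varphi$ gives an addition-invariant sentence about trees, whose language is regular by Theorem 11. So it is enough to know the subgraph of $G$ on its named vertices, whether $t_G$ exists, and its Myhill–Nerode class. ∎

### 5.3. A non-local addition-invariant formula

Corollary 21 does not extend to arbitrary structures, because addition can carry a small part of a structure into a part that has its own arithmetic. We use two facts about the structures $([N],<,+,\times)$ [8, 17]. First, the relation "bit $i$ of $x$ is $1$" is FO-definable. Second, there is an FO formula with an extra unary predicate $U$ which states that $x=|U|\le\log_2N$.

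**Proposition 23.** *There is an addition-invariant FO formula that is not Gaifman-local on finite structures.*

*Proof.* Consider structures split by a unary predicate into parts $X$ and $Y$. The part $X$ carries a binary and two ternary relations, and $Y$ carries a directed graph with some red vertices. Call the structure *admissible* if $X$ is isomorphic to some $([N],<,+,\times)$ and $|Y|\le\log_2N$. The first condition is FO-definable on finite structures, by the recursion equations for $+$ and $\times$. We define the query:

> The structure is admissible, and $x$ is reachable from a red vertex within $Y$.

Fix a numbering, let $n$ be the size of the structure, and let $m=|Y|$. Call $y$ *good* if the map $v\mapsto v+y\bmod n$ sends $Y$ into $X$. This is definable from the auxiliary addition. At most $m^2$ values of $y$ are not good. In an admissible structure $n\ge2^m+m>m^2$, so a good $y$ exists.

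Thus the structure is admissible if and only if $X$ has the required form and some good $y$ sends $Y$ onto a set $U$ with $|U|\le\log_2N$. The counting formula expresses this.

Given such a $y$, the counting formula also defines a bijection $Y\to[m]$, which sends a vertex to the rank of its image in $U$. Every subset of $Y$ is then coded by the bits of an element of $X$. We can therefore say that $x$ belongs to every subset of $Y$ that contains the red vertices and is closed under edges. The resulting formula defines the query under every numbering, so it is addition-invariant.

Given $\rho$, let $Y$ consist of two directed paths with $2\rho+3$ vertices each, and color only the first vertex of one path red. Let $N=2^{|Y|}$. The two midpoints have isomorphic $\rho$-neighborhoods, and exactly one of them satisfies the query. ∎

## 6. Conclusion and future work

Addition-invariant sentences define only regular languages of words and ranked trees, even with modulo counting quantifiers. Without those quantifiers, the only information that invariant addition provides is the size of the structure modulo constants. This answers the question of Schweikardt and Segoufin, and removes the regularity hypothesis from the characterizations in [14, 19].

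Our argument needs finitely many interfaces, and it needs each relation to connect nearby levels. It therefore does not cover unranked trees, or words whose signature contains their natural order, and we do not know whether regularity holds in those settings. Two further questions are which regular languages addition-invariant FO+MOD defines, and whether addition-invariant FO is Gaifman-local on all classes of bounded degree.
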